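# Inverse-Ackermann Bounds for Top-$k$ Colored Range and Prefix Reporting

Claude

*Autonomous unpublished manuscript*

**Abstract**

Motivated by ranked retrieval from disk, we study *top-$k$ colored range reporting*. An array holds $n$ records, each with a color and a score, and a query asks for the $k$ best colors in a range together with their scores. With block size $B$, the best previous solutions use either $O(n\lg^* n)$ space and $O(1+k/B)$ I/Os, or linear space and $O(\lg^* n+k/B)$ I/Os. Larsen and Pagh asked whether top-$k$ colored reporting separates the I/O model from a model with non-blocked I/O.

We prove that it does. For non-constant $B$ and $n/B$, no linear-space data structure answers queries in $O(1+k/B)$ I/Os, however it encodes the input. The proof also shows that Yao's $\Omega(\alpha(n))$ bound for range queries over a semigroup holds in the cell-probe model. On the positive side, we replace $\lg^* n$ in both known bounds by any fixed level of the inverse-Ackermann hierarchy. For $B=n^{\varepsilon}$ and indivisible records, we determine the entire trade-off between space and query cost, up to constant factors in these costs and in the level. In the same setting, optimal top-$k$ colored prefix queries take $\Theta(n\alpha(n))$ space.

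# 1 Introduction

A user who types `datab*` rarely wants every matching document. The user wants the best few, each listed once. If word occurrences are sorted lexicographically and documents are treated as colors, this becomes a range query.

In *top-$k$ colored range reporting* we are given an array of $n$ records, each with a color and a score of $O(\lg n)$ bits. A query $(a,b,k)$ takes the highest-scoring record of each color in positions $[a,b]$, and reports the $k$ best of these records in any order. In the *unscored* case, the score of a record is its color. In the *prefix* version, the records belong to sorted strings, and the range consists of the strings with a given prefix.

Larsen and Pagh [12] solved the problem without ranking in linear space and an optimal number of I/Os. For the unscored top-$k$ problem they needed a stronger model, and they asked whether this is necessary. Later work [13, 16, 17] came within a factor $\lg^* n$ of linear space and optimal queries. We show that a gap is unavoidable, and that it is of inverse-Ackermann type.

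## 1.1 Model of Computation

We work in the I/O model [1], with blocks of $B\le n$ words of $\Theta(\lg n)$ bits. Space is measured in words. Our query algorithms need $O(1)$ blocks of main memory and may use scratch space on disk. In the *scatter-I/O model* of [12], one operation fetches $B$ words from arbitrary addresses.

Our main lower bound holds in the *cell-probe model*. The disk contents are an arbitrary function of the input. A deterministic query algorithm reads blocks adaptively, and we count its reads in the worst case.

**The indivisibility assumption.** Our second lower bound assumes that a block holds at most $B$ colors, and that every reported color is copied from a block that was read. Deciding which blocks to read is free. This is the indexability model [8]. It permits arbitrary bit manipulation in the search structure, and it covers the data structures of this paper.

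## 1.2 Our contributions

Let $\lambda_2\approx\lg$, $\lambda_3\approx\lg^*$, $\lambda_4\approx\lg^{**},\dots$ be the inverse-Ackermann hierarchy. In Section 2 we give, for every $r\ge2$, two data structures for the general problem:

| Space | Query I/Os |
|---|---|
| $O(rn)$ | $O(r+\lambda_r(n/B)+k/B)$ |
| $O((r+\lambda_r(n/B))\,n)$ | $O(r+k/B)$ |

In Section 3 we obtain $O(1+k/B)$ I/Os with $O(n\alpha(n/B))$ space for the unscored problem, and for top-$k$ document retrieval once the pattern has been located. If $k$ is fixed in advance, as in [12], linear space suffices.

Section 4 contains the lower bounds. Suppose that $sn$ words suffice to answer all queries with $k\le B$ in $t<B$ I/Os. We prove, with no assumption on the encoding, that
$$s+t=\Omega(\lambda_{t+5}(n/B)).$$
The hard instances can be solved with linear space and $O(1)$ scatter I/Os, so the two models are separated. The same proof gives an explicit semigroup for which linear-space range queries need $\Omega(\alpha(n))$ cell probes.

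This bound uses the fact that scores are reported. For the unscored problem we prove a lower bound under indivisibility: $sn$ words and $t(1+k/B)$ I/Os force $t=\Omega(\lambda_{O(s)}(\min(B,n/B)))$. Together, the two lower bounds match the two rows of the table.

**Notation.** Let $A_0(x)=x+1$ and $A_{i+1}(x)=A_i^{(x+1)}(x)$, where the superscript denotes iteration. Thus $A_2(x)\ge2^{x+1}$ for $x\ge1$. Define
$$\lambda_i(m)=\min\{x\ge1: A_i(x)\ge m\},\qquad \alpha(m)=\min\{i\ge2:\lambda_i(m)\le i\}.$$
If $y=\lambda_{i+1}(m)\ge2$, then $m>A_i(A_i(y-1))$, and so $\lambda_i(m)>A_i(y-1)$. Hence
$$\lambda_{i+1}(m)\le 1+\lg\lambda_i(m)\qquad(i\ge2).\tag{1}$$

## 1.3 Related work

Larsen and van Walderveen [13] solved three-sided colored range reporting with optimal queries in $O(n\lg^*n)$ space, or in linear space with an additive iterated logarithm. Shah et al. [17] obtained similar bounds for top-$k$ document retrieval. They allow arbitrary relevance functions, whereas we treat monotone ones. Patil et al. [16] studied our problem, with scores in $\{1,\dots,n\}$, under the name *categorical range maxima*. They proved the two bounds quoted in the abstract.

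Inverse-Ackermann trade-offs for range queries are due to Yao [18] and to Alon and Schieber [2], and were sharpened by Hu et al. [10]. Those lower bounds restrict the data structure to storing and adding semigroup sums. We know of no earlier cell-probe version. Such restrictions can matter: Li, Li and Liu [14] recently beat the classical I/O bound for sorting by using coding.

We borrow several ideas. Testing a record against its same-colored neighbors comes from [7, 16], and grouping records by tree level comes from [16, 17]. Our tree of heights is a variant of the decompositions in [2, 18]. The cell-probe proof uses cell sampling [15], and the dichotomy between disjoint query sets and a small hitting set that is familiar from locally decodable codes [11]. The last step of Section 4.4 is the redundancy argument of [8].

# 2 Top-$k$ Colored Range Reporting

We first show that the answer to any query is contained in few blocks (Section 2.2). We then show how to find those blocks (Section 2.3).

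## 2.1 Preliminaries

**Leaders.** We identify a record with its position $x$, write $y(x)$ for its score, and break ties by position. A *leader* of an interval $J$ is the best record of its color in $J$. Let $\mathrm{Top}(J,k)$ be the set of the $k$ best leaders, or all of them if there are fewer.

Every record stores its position, and also the nearest positions $\mathrm{prev}(x)<x<\mathrm{next}(x)$ that hold a better record of the same color ($\mp\infty$ if there is none). Then $x$ is a leader of $[a,b]$ if and only if
$$\mathrm{prev}(x)<a\le x\le b<\mathrm{next}(x).\tag{2}$$
Enlarging an interval can only improve the best score of each color. Therefore
$$\mathrm{Top}(J,k)\cap J'\subseteq \mathrm{Top}(J',k)\qquad\text{for }J'\subseteq J.\tag{3}$$

**Buckets.** A *bucket* is a set of $O(B)$ records, stored in $O(1)$ blocks. We use two ways of forming buckets. The first is the leaf level of a persistent B-tree [3].

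**Lemma 1** *Let $m$ items have distinct keys, and let each be alive during an interval of time. There are $O(1+m/B)$ buckets such that, for any time and key range, the $z$ live items in the range lie in $O(1+z/B)$ pairwise disjoint buckets.*

*Proof.* Sweep over time, maintaining a partition of the key space into parts. A new part has between $2B$ and $4B$ live items, or possibly fewer if it is the only part. These items start its bucket, and items born in the part later are added to it. After $B$ births and deaths in a part, retire it together with one neighbor, if it has one, and cut their union into at most five new parts.

This creates $O(1+m/B)$ buckets of at most $5B$ items. Whenever there are several parts, each has at least $B$ live items. A query takes the buckets of the current parts that meet its range. ∎

**Lemma 2** *For a set of at most $\mu B$ records, with $\mu\ge1$, there are $O(\mu^4)$ buckets such that, for any $a,b,\tau$, the $z$ records with $\mathrm{prev}<a$, $\mathrm{next}>b$ and $y\ge\tau$ lie in $O(1+z/B)$ pairwise disjoint buckets.*

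*Proof.* Each of the three conditions selects a prefix of a sorted order. Round the prefix lengths up to multiples of $B$. This leaves $O(\mu^3)$ possible intersections, and we cut each into at most $\mu$ buckets. Rounding adds at most $3B$ records. ∎

## 2.2 Data Structure

Pad the array to length $m=B2^H$, where $H=\lceil\lg(n/B)\rceil$. A *node of height $h$* is an aligned interval of $B2^h$ positions. Each node of height 0 is stored as a bucket.

A *cover* of $(J,k)$ is a list of pairs (bucket, subinterval of $J$). We require that the buckets, restricted to their subintervals, are pairwise disjoint and together contain $\mathrm{Top}(J,k)$. We construct short covers when $J$ is a prefix of a node. Suffixes are handled by a mirrored copy.

Let $L(x)$ be the largest height at which the node containing $x$ excludes $\mathrm{prev}(x)$, or $-1$ if there is none. Define $R(x)$ in the same way from $\mathrm{next}(x)$. Put
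$$I_1(x)=[0,\min(L(x),R(x))],\qquad I_2(x)=(R(x),L(x)].$$
If $[a,b]$ is a prefix of a node of height $h$, its leaders are exactly the records of two kinds:

1. those with $h\in I_1(x)$ and $a\le x\le b$;
2. those with $h\in I_2(x)$ and $x\le b<\mathrm{next}(x)$.

This follows from (2). For the second kind, note that $R(x)<h$ puts $x$ and $\mathrm{next}(x)$ in a common node of height $h$, and this node must be the one containing $b$.

**The tree of heights.** Fix $r\ge2$ and let $\Lambda=2\lambda_{r+1}(n/B)+1$. Build an ordered tree of depth $r+1$ whose vertices are numbered $0,1,2,\dots$ in preorder. The root has $\Lambda$ children, and every other internal vertex $g$ has $g+1$ children.

By induction on $e$, if a vertex $g\ge1$ has $e$ levels below it, then the first number after its subtree is at least $A_e(g)$. The tree thus has at least $A_r^{(\Lambda)}(1)\ge n/B+1\ge H+1$ vertices. We keep the vertices $0,\dots,H$ and identify them with heights.

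Call a set of heights *canonical* if it is a single vertex, or the union of the subtrees of consecutive siblings. We need two properties.

First, every interval $[p,p']$ of heights is a disjoint union of $O(r)$ canonical sets. To see this, take the members on the path from the root to $p'$ as single vertices. The other members form complete subtrees. The parent of each maximal such subtree is an ancestor of $p$ or $p'$, and those with the same parent are consecutive.

Second, a height with parent $g$ lies in at most $1+\Lambda^2+(g+1)^3$ canonical sets. This follows by summing the squared degrees of its proper ancestors.

**The Data Structure.** The structure has two components.

1. For each record $x$, decompose $I_1(x)$ and $I_2(x)$ into canonical sets. For each canonical set, apply Lemma 1 once for each kind. For the first kind, the key is $x$ and the lifetime is $(-\infty,y(x)]$. For the second kind, the key is $y(x)$ and the lifetime is $[x,\mathrm{next}(x))$.

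2. Let $h$ be a height with parent $g$. For every prefix $J$ of a node of height $h$ whose length is a multiple of $B2^g$, apply Lemma 2 to $\mathrm{Top}(J,\mu_gB)$.

We use two choices of $\mu_g$. In the *lean* version, $\mu_0=0$ and $\mu_g=(g+1)^3$ for $g\ge1$. In the *fast* version, $\mu_g=\Lambda^2(g+1)^3$ for all $g$.

The first component alone already provides covers. Let $[a,b]$ be a prefix of a node whose height $h$ has parent $g$, and let $\tau$ be the lowest score in $\mathrm{Top}([a,b],k)$. Consult every canonical set containing $h$. For the first kind use time $\tau$ and key range $[a,b]$, and for the second use time $b$ and key range $[\tau,\infty)$. Each record is stored in at most one of the consulted structures. We obtain a cover of length
$$O(\Lambda^2+(g+1)^3+k/B).\tag{4}$$
The second component removes the term $(g+1)^3$.

**Forming a cover.** Let $0=g_0<\dots<g_d=h$ be the path to $h$ in the tree of heights. Let $a_i$ be the left end of the node of height $g_i$ that contains $b$, so that $a=a_d\le\dots\le a_0$. The piece $J_i=[a_{i+1},a_i)$ is a prefix of a node of height $g_{i+1}$, and its length is a multiple of $B2^{g_i}$.

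Let $j\le d$ be the smallest index such that $\mu_{g_i}B\ge k$ for all $j\le i<d$. For such $i$, (3) shows that $\mathrm{Top}([a,b],k)\cap J_i$ is contained in the set stored for $J_i$. It consists of exactly those stored records with $\mathrm{prev}<a$, $\mathrm{next}>b$ and $y\ge\tau$. By Lemma 2, all these pieces together need $O(r+k/B)$ buckets.

By (3), it remains to cover $([a_j,b],k)$. If $j=0$, one bucket suffices. Otherwise we use (4) with $g=g_{j-1}$, where we know that $\mu_g<k/B$. The length is then $O(\Lambda^2+k/B)$ in the lean version and $O(k/B)$ in the fast version.

**Analysis.** The first component stores each record $O(r)$ times, in $O((H+1)^2)$ structures. It therefore has $O(r2^H)$ buckets. In the second component, each child of $g$ contributes $2^{H-g}$ prefixes with $O(\mu_g^4)$ buckets each. Since $\sum_g(g+1)^{13}2^{-g}$ converges, the total is $O(2^H)$ in the lean version and $O(\Lambda^92^H)$ in the fast version. The same construction works for shorter arrays, with the tree of heights truncated earlier. We have shown:

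**Lemma 3** *Let $(s,t)$ be $(r,\,r+\Lambda^2)$ or $(r+\Lambda^9,\,r)$. There are $O(sm/B)$ buckets such that $(J,k)$ has a cover of length $O(t+k/B)$ for every prefix or suffix $J$ of a node and every $k$.*

## 2.3 Finding the Cover

We may assume $r\le\alpha(n/B)$, since a larger $r$ only weakens the claimed bounds. Then $s$ and $t$ are polynomial in $\lg^*n$.

**Large blocks.** Consider an array of length $m\ge\lg n$ with $\lg^3m=O(B\lg n)$. For every $\kappa=B2^i\le m$, and every prefix or suffix $J$ of a node whose length is a multiple of $\kappa$, we write down a cover of $(J,\kappa)$. Covers with the same $\kappa$ are padded to equal length, so that their addresses can be computed.

For each height and each $\kappa$ there are $O(m/\kappa)$ intervals $J$. The covers thus have $O((m/B)\lg^2m)$ entries in total, each of $O(\lg m)$ bits. This is $O(m)$ words.

Given $(a,b,k)$ with $k\le b-a+1$, choose the smallest $\kappa\ge k$. Split $[a,b]$ into at most two fringes shorter than $\kappa$ and at most two of the intervals $J$. Scan the fringes, and read the restricted buckets of the covers. By (3), this yields $O(tB+k)$ distinct records that include the answer. Discard those that violate (2), and apply linear-time selection. The cost is $O(t+k/B)$ I/Os. This settles the case $B\ge\lg^2n$.

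**Small blocks.** If $B<\lg^2n$, let $B'=\Theta(\lg^2n)$ be a multiple of $B$, and let $K=tB'$. For $k\ge K$ we use the structure above with block size $B'$. It costs $(B'/B)\cdot O(t+k/B')=O(k/B)$ I/Os.

For $k<K$, divide the array into chunks, which are nodes of size $\Theta(K\lg n)$. These have polylogarithmic length, so the structure above applies to each chunk with block size $B$. In addition, for every prefix or suffix $J$ of a node that consists of whole chunks, store $\mathrm{Top}(J,K)$ sorted by score. These lists take $O(n)$ words. A query splits into at most two ranges within chunks and two stored lists. We take the best $k$ records from each, and finish as before.

By (1) we have $\Lambda^9=O(\lambda_r(n/B))$, and we arrive at our main upper bound.

**Theorem 1** *For every $r\ge2$, top-$k$ colored range reporting can be solved with $O(rn)$ space and $O(r+\lambda_r(n/B)+k/B)$ I/Os. It can also be solved with $O((r+\lambda_r(n/B))n)$ space and $O(r+k/B)$ I/Os.*

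The same bounds hold for reporting all colors in $[a,b]$ whose score exceeds a threshold, that is, for three-sided colored reporting with $x$-coordinates in rank space. We start with $k=tB$ and double $k$ until the threshold is passed or the colors are exhausted.

# 3 Optimal queries for prefixes and documents

With $r=\alpha=\alpha(n/B)$, Theorem 1 uses $O(n\alpha)$ space and is optimal for $k\ge\alpha B$. Suppose that for each $\kappa=B2^i$ we have a linear-space structure that answers queries with $k\le\kappa$ in $O(\kappa/B)$ I/Os. Then $O(\lg\alpha)$ of these structures handle all smaller $k$. We construct them in two cases.

**The unscored problem.** We use a second parameter $K$, with $\kappa\le K=O(\kappa\lg^*n)$, and support all $k\le K$. Divide the array into chunks, which are nodes of size $S=\Theta(K\lg n)$. Store the lists $\mathrm{Top}(J,K)$ for whole chunks as in Section 2.3. Also store each aligned run of $\kappa$ records sorted by color.

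Within a chunk, process the colors in decreasing order while maintaining a partition into intervals, initially the whole chunk. Whenever an interval contains $2K$ distinct processed colors, split off its shortest prefix that contains $K$ of them. Both parts contain at least $K$ processed colors, so only $O(S/K)$ intervals are ever created. The *palette* of an interval is the sorted list of its (at most) $2K$ largest colors.

For any range $J$ in the chunk, the colors of $\mathrm{Top}(J,K)$ lie in two palettes. Indeed, let $c$ be the smallest of these colors. Just before $c$ is processed, $J$ has fewer than $K$ processed colors, so it meets at most two intervals of the partition. Each of them has fewer than $2K$ processed colors, so its palette includes all its colors that are at least $c$.

For every prefix or suffix $J$ of a node in the chunk whose length is a multiple of $\kappa$, store the two palette numbers and $4K$ bits marking $\mathrm{Top}(J,K)$. This takes $O((S/\kappa)\lg\lg n\cdot(K+\lg\lg n))=O(S\lg n)$ bits per chunk.

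A query now merges $O(1)$ sorted sequences, which come from fringes, stored lists and marked palettes, and it removes duplicates during the merge. With $K=\kappa$ this costs $O(\kappa/B)$ I/Os, as required.

In the scatter-I/O model, take $\kappa=B$ and $K=\Theta(B\lg^*n)$. The marks then fit in $O(1)$ blocks, and the first $k$ marked colors can be fetched in $O(1+k/B)$ operations. Larger $k$ are handled by the first structure of Theorem 1 with $r=3$.

Finally, a prefix of length $O(B)$ can be converted to a range of strings with $O(1)$ I/Os and linear space ([4]; see [12, Theorem 3]). We conclude:

**Theorem 2** *Unscored top-$k$ colored range reporting, and prefix reporting for strings of length $O(B)$, can be solved with $O(1+k/B)$ I/Os and $O(n\alpha(n/B))$ space. Linear space suffices if $k$ is fixed in advance, and also for all $k$ in the scatter-I/O model.*

**Document retrieval.** Now allow scores, but let the query ranges come from a fixed family of pairwise nested or disjoint intervals. Round each interval inward to multiples of $\kappa$. The rounded intervals are still nested or disjoint, so only $O(n/\kappa)$ of them are distinct. Store the top $\kappa$ leaders of each, and keep a pointer from every original interval. A query reads one list and two fringes.

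In document retrieval, call a relevance function *monotone* if it depends on the document and on the set of occurrences of the pattern, and does not decrease when this set grows. Term frequency and static rank are examples.

Following [9], mark a suffix tree node with document $d$ if it is a leaf of $d$ or the lowest common ancestor of two such leaves. List the $O(n)$ marks in preorder, each with color $d$ and with the relevance of $d$ at that node as its score. Subtrees become nested or disjoint intervals. By monotonicity, the leader of color $d$ in the subtree of a pattern carries the relevance of $d$ to that pattern. Locating the subtree with a string B-tree [6] gives:

**Theorem 3** *For documents of total length $n$ and a monotone relevance function, $O(n\alpha(n/B))$ space suffices to report the $k$ documents most relevant to a pattern $P$ in $O(|P|/B+\lg_Bn+k/B)$ I/Os.*

# 4 Lower bounds

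## 4.1 A hierarchy of widths

Both lower bounds use the same construction. Fix $\ell\ge1$ and a power of two $q\ge2$. Define
$$w_0=q,\qquad M_g=w_g^{\,w_g},\qquad w_{g+1}=M_g^4.$$
Let $U$ be the ordered tree, numbered $0,1,2,\dots$ in preorder, whose leaves have depth $\ell$ and in which each internal vertex $g$ has $M_g$ children. Let $W$ be the width $w_g$ of its last vertex. In a line of points, a *$g$-segment* is an aligned run of $w_g$ points.

We have $M_{g+1}=M_g^{4M_g^4}\le A_3(M_g)$. Suppose that $g$ has $e$ levels below it, and let $g^+$ be the first number after its subtree. Then $M_{g^+}\le A_{e+3}(M_g)$, by induction on $e$: stepping to the first child and then past all $M_g$ subtrees applies $A_{e+2}$ at most $M_g+1$ times. At the root this gives
$$W^4\le A_{\ell+3}(q^q)\le A_{\ell+4}(q).\tag{5}$$

## 4.2 Path retrieval

Take $N$ points, where $N$ is a multiple of $W$. The input of the *path retrieval* problem consists of a $\beta$-bit *atom* for each non-root vertex $g$ and each $g$-segment. A query $(x,h)$ consists of a point $x$ and a leaf $h$ of $U$. For each of the $\ell$ non-root vertices $g$ on the path to $h$, it returns the atom of the $g$-segment that contains $x$.

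We show that, in small space, a query cannot do better than one read per atom. Assume that $q\ge24\ell$, that there are at most $qN$ blocks, and that a block together with its address takes at most $q\beta$ bits. Suppose for a contradiction that every query reads at most $t=\ell-1$ blocks. Let all atoms be independent and uniform, and put $a_g=w_g^{4t+2}$.

We walk down $U$, eliminating one read at each step. The invariant is the following.

> **Invariant at depth $d$.** There is a vertex $g$ of depth $d$, and for each input and point $x$ a list $F(x)$ of $a_g$ blocks, with this property. With probability at least $1-d/(2\ell)$ over the input and a uniform $x$, every query $(x,h)$ with $h$ in the subtree of $g$ reads at most $t-d$ blocks outside $F(x)$.

Lists may contain repetitions. The invariant is trivial for $d=0$ and impossible for $d=\ell$, so it suffices to advance it from $d<\ell$ to $d+1$.

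**Choosing a child.** We first find a child of $g$ about whose atoms the lists say little. Let $g_1<\dots<g_M$ be the children, where $M=M_g$. Put $N_j=N/w_{g_j}$ and $N_{M+1}=0$. The definitions give
$$N_{j+1}\le N_j/M,\qquad M\ge w_g^{4t+4}\ge q^2a_g.$$
Let $X_j$ be the tuple of the $N_j$ atoms of $g_j$, and let $Y_j=(X_j,\dots,X_M)$, with $Y_{M+1}$ empty.

Draw points $x_0,\dots,x_N$ independently and uniformly. All entropies below are conditioned on these points. Let $Z_i$ consist of the addresses and contents of the blocks in $F(x_i)$. It takes at most $\zeta=a_gq\beta$ bits. Define
$$\Phi_j=H(Z_0\mid Z_1,\dots,Z_{N_j},Y_j).$$
All these values lie in $[0,\zeta]$, so some $j\le M$ satisfies $\Phi_{j+1}-\Phi_j\le\zeta/M$. Fix this $j$. By the chain rule,
$$I(X_j;Z_1,\dots,Z_{N_j}\mid Y_{j+1})=\sum_{i=1}^{N_j}\Big(H(Z_i\mid Z_1,\dots,Z_{i-1},Y_{j+1})-H(Z_i\mid Z_1,\dots,Z_{i-1},Y_j)\Big).$$
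Each of the first $N_{j+1}$ terms is at most $\zeta$. Now let $N_{j+1}<i\le N_j$. The points are exchangeable and conditioning reduces entropy, so the first entropy is at most $\Phi_{j+1}$ and the second is at least $\Phi_j$. Hence
$$I(X_j;Z_1,\dots,Z_{N_j}\mid Y_{j+1})\le\zeta\,(N_{j+1}+N_j/M)\le 2\beta N_j/q.\tag{6}$$

**Sampling blocks.** Write $w=w_{g_j}$ and $D=w^{4t}$. For each leaf $h$ in the subtree of $g_j$, the *outside set* of $(x,h)$ is the set of blocks that this query reads outside $F(x)$. Call $x$ *rich* if one of these sets is empty, or if $D$ of them are pairwise disjoint. Let $\rho$ be the probability, over the input and a uniform $x$, that $x$ is rich. We claim that $\rho\le12/q$.

Sample each block address independently with probability $\pi=1/(q^3w)$. Given the sampled addresses, the sampled contents have entropy at most $\pi\cdot qN\cdot q\beta=\beta N_j/q$.

Consider a decoder that knows the points, the sampled addresses and $Y_{j+1}$, and that receives $Z_1,\dots,Z_{N_j}$ and the sampled contents. By (6), the message has at most $3\beta N_j/q$ bits of information about $X_j$.

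The decoder simulates every query $(x_i,h)$ with $1\le i\le N_j$ and $h$ in the subtree of $g_j$. It abandons a simulation as soon as an unknown block is needed. A completed simulation is always correct, and it reveals the atom of the $g_j$-segment that contains $x_i$.

Fix an input, and consider a $g_j$-segment in which a fraction $\rho'$ of the points is rich. Some $x_i$ is a rich point of this segment with probability
$$1-(1-\rho'/N_j)^{N_j}\ge\rho'/2.$$
For a rich point, some outside set is entirely sampled with probability at least $1-(1-\pi^t)^D\ge1/2$, since $D\ge\pi^{-t}$. The expected number of recovered atoms is therefore at least $\rho N_j/4$.

The decoder knows which atoms it has recovered, so the entropy of $X_j$ given its view is at most $\beta N_j(1-\rho/4)$. Before the message, this entropy was $\beta N_j$. Thus $\rho/4\le3/q$, which proves the claim.

**Eliminating a read.** If $x$ is not rich, take a maximal family of pairwise disjoint outside sets. Its union has at most $tD$ blocks and meets every outside set. Add this union to $F(x)$. Every query $(x,h)$ with $h$ in the subtree of $g_j$ now reads at least one block fewer outside $F(x)$.

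Since $a_g+tD\le a_{g_j}$, we can pad all lists to length $a_{g_j}$. Since $\rho\le12/q\le1/(2\ell)$, the invariant holds at $g_j$. We have proved:

**Lemma 4** *Let $q\ge24\ell$. Suppose that a data structure for path retrieval has at most $qN$ blocks, and that a block together with its address takes at most $q\beta$ bits. Then some query reads at least $\ell$ blocks.*

## 4.3 Cell-probe bounds

**Top-$k$ colored reporting.** Suppose that $sn$ words suffice to answer all queries with $k\le B$ in $t<B$ I/Os. Put $\ell=t+1$, $z=\lfloor B/\ell\rfloor$, $\gamma=\lceil\lg n\rceil$ and $\beta=z\gamma$. Let $q=\Theta(s+t)$ be a sufficiently large power of two, and assume that $A_{\ell+4}(q)\le n/B$. By (5) we may take $N=W\lfloor n/(zW)\rfloor\ge n/(2B)$. We encode an instance of path retrieval as an array.

The colors are the pairs $(d,i)$ with $1\le d\le\ell$ and $1\le i\le z$. List the segments of all non-root vertices by their left endpoints, placing wider segments first in case of ties. A $g$-segment, where $g$ has depth $d$, contributes $z$ records with colors $(d,1),\dots,(d,z)$. The score of the $i$th record consists of the following fields, from most to least significant:

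1. the number $g$;
2. the index of the segment within its aligned run of $W$ points;
3. the $i$th group of $\gamma$ bits of the segment's atom.

A score has $2\lg W+\gamma$ bits. There are at most $N$ segments, so we get at most $n$ records, and we pad the array at the end.

For a query $(x,h)$, let $u$ be the $h$-segment that contains $x$. Take the range that starts with the records of $u$ and ends with those of the last segment whose left endpoint is at most $x$. It contains exactly the segments inside $u$ that start at or before $x$.

All these segments belong to vertices $g\le h$. Among the vertices $g\le h$ of depth $d$, the largest is the one on the path to $h$. Among its segments in the range, the last is the one that contains $x$. The leaders of the range therefore spell out the $\ell$ requested atoms, and one query with $k=\ell z\le B$ returns them.

The structure has $O(sN)$ blocks. A block together with its address takes $O(B\lg n)=O(\ell\beta)$ bits. This contradicts Lemma 4, so $A_{t+5}(q)>n/B$.

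**Theorem 4** *In the cell-probe model, suppose that $sn$ words suffice to answer top-$k$ colored range queries with $k\le B$ in $t<B$ I/Os. Then $s+t=\Omega(\lambda_{t+5}(n/B))$, even for arrays with at most $B$ colors. In particular, linear space requires $\Omega(\min\{B,\alpha(n/B)\})$ I/Os.*

Arrays with at most $B$ colors are easy in the scatter-I/O model. At every $B$th position, store the number of earlier records of each color. Two such tables and two fringes translate $[a,b]$ into a range within the subsequence of each color. We then run the constant-time, linear-space range maximum queries of [5] for all colors in parallel. This uses linear space and $O(1)$ scatter I/Os, so Theorem 4 separates the two models.

**Semigroup range queries.** Let $f=\lfloor\sqrt{\lg n}\rfloor$, and consider $f$-tuples of $f$-bit integers under coordinatewise maximum. An element of this semigroup fits in one word.

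For $t<f$, repeat the reduction with $z=\lfloor f/\ell\rfloor$, $\gamma=\lfloor f/2\rfloor$ and $N=W\lfloor n/W\rfloor$, using coordinates as colors. Each segment now contributes a single array entry, which holds its $z$ scores and is zero elsewhere. The scores fit in $f$ bits if $W^4\le2^f$, and a word has $O(\ell\beta)$ bits.

Lemma 4 and (5) give $A_{t+5}(q)>2^f$ for some $q=O(s+t)$. For large $n$ it follows that $A_{t+5}(q+1)\ge2^{2^f}\ge n$. For $t\ge f$, the bound below is trivial.

**Theorem 5** *For this semigroup, a cell-probe data structure with $sn$ cells of $\Theta(\lg n)$ bits that answers range queries in $t$ probes has $s+t=\Omega(\lambda_{t+5}(n))$. Linear space therefore requires $\Omega(\alpha(n))$ probes, matching the upper bound of [18].*

## 4.4 Unscored prefix reporting

We now assume indivisibility. Suppose that $sn/B$ blocks suffice to answer unscored top-$k$ prefix queries in $t(1+k/B)$ I/Os, where $s$ and $t$ are positive integers. Let $\ell=8s+1$, and let $q$ be the power of two in $[72t^2,144t^2)$. Assume that $A_{\ell+4}(q)\le\min(B,n/B)$. We construct many nearly disjoint sets of colors, each of which makes up at least half of some answer.

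**The instance.** Let $B_0$ be the largest power of two with $B_0\le B$. By (5), $B_0\ge W^2$. Take $W$ points, named by binary strings of equal length, so that every segment corresponds to a prefix.

Let $p(g)$ be the product of $1/M_{g'}$ over the proper ancestors $g'$ of $g$. These values sum to 1 at each depth. For $g\ge1$ we have $1/p(g)\le\prod_{g'<g}M_{g'}\le M_{g-1}^2$, and so
$$p(g)\,w_g\ge w_{g-1}.\tag{7}$$

Give each leaf $h$ of $U$ its own set $\Gamma_h$ of $p(h)w_hB_0$ colors, with earlier leaves receiving larger colors. This number is a multiple of $W^2$, so we can label the colors evenly by pairs $(\xi,\eta)\in\mathbb F_W^2$. A color in $\Gamma_h$ occurs at exactly one point of each $h$-segment. In the $j$th segment, its offset is given by the last $\lg w_h$ bits of $\xi j+\eta$. For a random color in $\Gamma_h$, the offsets are uniform and pairwise independent. The total number of records is $WB_0$.

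**Nearly disjoint answers.** For an internal vertex $g$ and a $g$-segment $u$, let $S(g,u)$ be the set of colors that occur in $u$ and belong to leaves below $g$. Then $|S(g,u)|=p(g)w_gB_0\ge B$. Summing over all $g$ and $u$ gives $\ell WB_0$.

Leaves before $g$ have at most $w_{g-1}B_0$ colors in total, which is at most $|S(g,u)|$ by (7). Hence $S(g,u)$ is contained in the answer to a query on $u$ with $k\le2|S(g,u)|$.

Any two of these sets share at most $B/q$ colors:

- If neither of $g,g'$ is an ancestor of the other, then $S(g,u)$ and $S(g',u')$ are disjoint.
- If $g'$ is a proper descendant of $g$, they share at most $p(g')w_gB_0\le w_gB_0/M_g\le B/q$ colors.
- If $g'=g$ and $u'\ne u$, they share at most $|\Gamma_h|(w_g/w_h)^2\le p(h)B/q$ colors for each leaf $h$ below $g$.

Take $\lfloor n/(WB_0)\rfloor$ copies of this instance, with disjoint colors and distinct leading strings, and pad to $n$ records with one further string. The sets $S$ now have total size at least $\ell n/2$.

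**Counting blocks.** Call a block *useful* for $S$ if it holds at least $B/(6t)$ colors of $S$. The query for $S$ reads at most $3t|S|/B$ blocks, so useful blocks supply at least $|S|/2$ of its colors.

By inclusion-exclusion, a block that is useful for $12t$ sets would hold at least $2B-\binom{12t}{2}B/q>B$ colors. A block is thus useful for fewer than $12t$ sets. By the same inequality, it supplies at most $2B$ colors to them in total. The number of blocks is therefore at least $\ell n/(8B)>sn/B$, a contradiction.

Hence $q\ge\lambda_{8s+5}(\min(B,n/B))$, and (1) gives:

**Theorem 6** *Under indivisibility, suppose that $sn/B$ blocks suffice to answer unscored top-$k$ colored prefix queries in $t(1+k/B)$ I/Os. Then $t=\Omega(\lambda_{8s+6}(\min(B,n/B)))$.*

Let $B=n^\varepsilon$ for a constant $0<\varepsilon<1$, and assume indivisibility. By Theorems 2 and 6, optimal queries for the unscored problem take $\Theta(n\alpha(n))$ space. For the scored problem, Theorems 1, 4 and 6 show that the optimal trade-off between $sn$ space and $t(1+k/B)$ I/Os is
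$$\max(s,t)=\lambda_{\Theta(\min(s,t))}(n),$$
up to constant factors in $s$ and $t$.

# 5 Open problems

We do not know whether Theorem 6 holds without indivisibility. The sampling argument needs queries that read few blocks, while the hard queries of Section 4.4 have large outputs. It would also be interesting to extend Lemma 4 to randomized query algorithms, and Theorem 3 to relevance functions that are not monotone.
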